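\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MAP}{MAP}
\DeclareMathOperator{\cpc}{Cap}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\bf Minc's Problem on the Perron Root of a Permanental Compound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Perron root of the $k$th permanental compound of a nonnegative $n\times n$ matrix can be approximated within a factor $e^{\varepsilon}$ in randomized time polynomial in the size of the matrix and in $1/\varepsilon$, uniformly in $k$. Exact computation is \#P-hard. This answers a problem from H.~Minc's catalogue of open problems on permanents. We also obtain a deterministic approximation within a factor $4e^k$ and a sharp van der Waerden inequality for the Perron root.
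\end{abstract}

\section{Introduction}

Let $A=(a_{ij})$ be an $n\times n$ matrix. For $S,T\subseteq[n]=\{1,\dots,n\}$, let $A[S,T]$ be its submatrix with rows in $S$ and columns in $T$. The $k$th \emph{permanental compound} of $A$ is the matrix
\[
L_k(A)=\big(\per A[S,T]\big)_{|S|=|T|=k}
\]
of order $\binom nk$, with $L_0(A)=(1)$. If $A$ is nonnegative, the spectral radius of $L_k(A)$ is one of its eigenvalues, the \emph{Perron root}. We denote it by $\rho_k(A)$, or by $\rho_k$.

Thus $\rho_1(A)$ is the Perron root of $A$ and $\rho_n(A)=\per A$. If $A$ is stochastic, the row sums of $L_k(A)^t$ are the probabilities that $k$ independent walkers on the Markov chain $A$ do not collide during $t$ steps. So $\rho_k$ is the exponential rate of this event, from the best starting position.

The determinantal compound is multiplicative in $A$, and its eigenvalues are products of eigenvalues of $A$. The permanental compound has neither property. Minc met this difficulty in his work on permanents of circulants \cite{MincC}, whose growth is governed by the numbers $\rho_k$ of a companion matrix. His catalogue of open problems on permanents (see \cite{MincS} and its update by Cheon and Wanless \cite{CW}) contains the following one.

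\medskip
\noindent{\bf Problem.} \emph{Find an algorithm for the Perron root of the $k$th permanental compound of a given nonnegative square matrix.}
\medskip

One can of course write down $L_k(A)$, so the content of the problem is to avoid working with vectors of length $\binom nk$. We are not aware of an earlier method that does so and reaches a prescribed accuracy for general $A$. Exact computation is \#P-hard (Fact 3 below), and the natural goal is therefore a fully polynomial approximation scheme. We give such a scheme in Theorem \ref{main}. It is randomized, and it works for every nonnegative $A$ and every $k$, with no assumption of symmetry, irreducibility or spectral gap.

Jerrum, Sinclair and Vigoda \cite{JSV} found a randomized scheme for the permanent, which is the case $k=n$. Bravyi and Gosset \cite{BG} approximated ground state energies of quantum ferromagnets by counting matchings in layered graphs, and we also use layered graphs. Their Hamiltonians are self-adjoint, so the partition function controls the extreme eigenvalue automatically. For a nonsymmetric nonnegative matrix $L$ of order $N$ there is no such control. For all $t<N$, the trace of $L^t$ may vanish although the spectral radius is $1$ (a cyclic shift). Likewise the sum of the entries of $L^t$ may be at least $1$ although the spectral radius is $0$ (a nilpotent shift). In our problem $N$ is exponentially large.

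The way around this is to consider all compounds at once. Their Perron roots form a log-concave sequence, and the sum of their traces dominates each of these roots. Together these two facts give the formula
\[
\rho_k(A)\ \le\ \inf_{\theta>0}\ \theta^{-k}\,\per\big(I+\theta\,P_t\otimes A\big)^{1/t}\ \le\ 2^{n/t}\rho_k(A),
\]
where $P_t$ is the cyclic shift of order $t$. The error depends only on $n/t$.

Sections 2--4 prove this formula and derive the algorithm. Section 5 returns to circulants and gives a deterministic algorithm. Section 6 contains the van der Waerden inequality for $\rho_k$.

\section{Basic Facts about Permanental Compounds}

We write $A>0$ if all entries of $A$ are positive. The all-ones vector and matrix are $\one$ and $E$, and $J_n=E/n$. We put $x^S=\prod_{i\in S}x_i$ and $x^r=\prod_i x_i^{r_i}$, and we use the convention $0^0=1$.

\begin{fact}
On nonnegative matrices, $\rho_k(A)$ is continuous, homogeneous of degree $k$, and nondecreasing in each entry. Moreover,
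\[
\rho_k=\lim_{t\to\infty}\big(\one^TL_k(A)^t\one\big)^{1/t},\qquad \tr L_k(A)^t\le\binom nk\rho_k^t .
\]
If $A>0$, then $L_k(A)>0$, so $\rho_k>0$ and $\rho_k=\lim_{t\to\infty}(\tr L_k(A)^t)^{1/t}$.
\end{fact}

These are standard consequences of Gelfand's formula and the Perron--Frobenius theorem.

\begin{fact}
If the entries of $A$ are integers in $[0,H]$, then either $\rho_k=0$ or $1\le\rho_k\le(nH)^k$.
\end{fact}

Indeed, the row sums of $L_k(A)$ are at most $(nH)^k$. A nonnegative integer matrix is either nilpotent or has a power with a diagonal entry at least $1$.

\begin{fact}
If $B$ is a nonnegative $k\times k$ matrix and $A=B\oplus0$, then $\rho_k(A)=\per B$.
\end{fact}

Here $L_k(A)$ has at most one nonzero entry, and it lies on the diagonal. By Valiant's theorem \cite{Val}, computing $\rho_k$ exactly is \#P-hard. This holds already for $(0,1)$-matrices and $k=\lfloor n^c\rfloor$, for any fixed $0<c\le1$.

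\medskip
The \emph{multiaffine part} $\MAP(q)$ of a polynomial $q(x_1,\dots,x_n)$ is obtained by deleting all monomials divisible by the square of a variable. For multiaffine $p$, put
\[
(T_Ap)(x)=\MAP\big(p(Ax)\big).
\]

\begin{fact}
$T_A\,x^S=\sum_{|T|=|S|}\per A[S,T]\,x^T$. In particular, if $e_k$ is the $k$th elementary symmetric polynomial, then $(T_A^te_k)(\one)=\one^TL_k(A)^t\one$.
\end{fact}

This follows by expanding $\prod_{i\in S}(Ax)_i$.

A real polynomial is \emph{stable} if it does not vanish when all variables have positive imaginary parts. The polynomials $\prod_i(1+x_i)$ and $e_k$ are stable.

\begin{fact}
If $q$ is stable, then $\MAP(q)$ is stable or zero \cite{BB}. If $A>0$ and $p$ is stable, then so is $p(Ax)$.
\end{fact}

The second assertion is immediate. For the first, note that $\operatorname{Im}(\partial_iq/q)\le0$ on the product of upper half-planes. Hence $q+y\,\partial_iq$ is stable in $(x,y)$. Setting $x_i=0$ gives a stable or zero polynomial, by Hurwitz's theorem. Renaming $y$ as $x_i$, we have deleted exactly the monomials divisible by $x_i^2$. Repeat for each $i$.

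\begin{fact}[Gurvits \cite{Gur}]
Let $f(x_1,\dots,x_n)$ be stable and homogeneous of degree $n$, with nonnegative coefficients. Then the coefficient of $x_1\cdots x_n$ in $f$ is at least
\[
\frac{n!}{n^n}\ \inf_{x>0}\frac{f(x)}{x_1\cdots x_n}.
\]
\end{fact}

\begin{fact}[Jerrum, Sinclair and Vigoda \cite{JSV}]
There is a randomized algorithm which, given a nonnegative rational matrix $B$ and $0<\delta<1$, returns a number in $[\frac12\per B,\,2\per B]$ with probability at least $1-\delta$. Its running time is polynomial in the bit size of $B$ and in $\log(1/\delta)$.
\end{fact}

The last fact is the weighted form of Csikv\'ari's inequality for double covers of bipartite graphs \cite{Csi}. We include the argument.

\begin{fact}
If $X$ and $Y$ are nonnegative square matrices of the same order, then
\[
\per\begin{pmatrix}X&Y\\Y&X\end{pmatrix}\le\big(\per(X+Y)\big)^2 .
\]
\end{fact}

\begin{proof}
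Let $G$ be the bipartite multigraph in which row $i$ and column $j$ are joined by two edges, with weights $X_{ij}$ and $Y_{ij}$. Its perfect matchings have total weight $\per(X+Y)$. The left side is the total weight of the perfect matchings of a double cover $\widetilde G$ of $G$, in which $X$-edges stay in their sheet and $Y$-edges change sheets.

A perfect matching of $\widetilde G$ projects to a multiset $K$ of edges of $G$ that covers every vertex twice. Thus $K$ is a vertex-disjoint union of doubled edges and of $c$ even cycles, where two distinct parallel edges count as a cycle. A doubled edge must use both of its lifts. On a cycle, the lift of one edge determines the lifts of all the others. So at most $2^c$ matchings of $\widetilde G$ project to $K$. On the other hand, exactly $2^c$ ordered pairs of perfect matchings of $G$ have multiset union $K$. All these matchings and pairs have the same weight, and we sum over $K$.
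\end{proof}

\section{Basic Facts about the Perron Roots}

Throughout this section $A$ is an arbitrary nonnegative $n\times n$ matrix.

\subsection{Log-concavity}

The real-rootedness used in the next proof is a form of the Heilmann--Lieb theorem \cite{HL}.

\begin{proposition}\label{lc}
We have $\rho_k^2\ge\rho_{k-1}\rho_{k+1}$ and $\rho_k^{1/k}\ge\rho_{k+1}^{1/(k+1)}$ for $1\le k<n$.
\end{proposition}

\begin{proof}
By continuity we may assume $A>0$. The polynomial $p=T_A^t\prod_i(1+x_i)$ is nonzero by Fact 4, and hence stable by Fact 5. Therefore
\[
p(z,\dots,z)=\sum_{k=0}^nN_kz^k,\qquad N_k=\one^TL_k(A)^t\one,
\]
has only real roots. Newton's inequalities give $N_k^2\ge N_{k-1}N_{k+1}$. Taking $t$th roots and letting $t\to\infty$ proves the first inequality. The second follows from it, since $\rho_0=1$ and all $\rho_j$ are positive.
\end{proof}

\begin{definition}
For $\theta>0$ and $1\le k\le n$, put
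\[
\Lambda(\theta)=\max_{0\le j\le n}\theta^j\rho_j,\qquad g_k(\theta)=\theta^{-k}\Lambda(\theta).
\]
\end{definition}

Clearly $g_k(\theta)\ge\rho_k$, and
\begin{equation}\label{lip}
g_k(\theta')\le(\theta'/\theta)^n\,g_k(\theta)\qquad\text{for }\theta'\ge\theta .
\end{equation}

\begin{corollary}\label{slope}
We have $\rho_k=\inf_{\theta>0}g_k(\theta)$. More precisely:
\begin{enumerate}
\item If $\rho_k>0$, then $\theta_k=\rho_{k-1}/\rho_k$ is positive and $g_k(\theta_k)=\rho_k$.
\item If $\rho_k=0$, then $g_k(\theta)\le\theta^{-1}\max_{j<k}\rho_j$ for $\theta\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{lc} there is an $m$ such that $\rho_0,\dots,\rho_m$ are positive and all later roots vanish. Also, the ratios $\rho_j/\rho_{j-1}$ are nonincreasing for $1\le j\le m$. If $k\le m$, the sequence $\theta_k^j\rho_j$ is therefore maximal at $j=k$. If $k>m$, only the terms with $j<k$ contribute to $\Lambda$.
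\end{proof}

\subsection{A trace inequality}

Let $P_t$ be the $t\times t$ matrix with ones in the positions $(s,s+1)$, indices taken modulo $t$, and zeros elsewhere. In particular $P_1=(1)$. Define
\[
Z_t(\theta)=Z_t(\theta;A)=\per\big(I_{nt}+\theta\,P_t\otimes A\big).
\]

\begin{lemma}\label{layer}
For all $t\ge1$ and $\theta>0$,
\[
Z_t(\theta)=\sum_{j=0}^n\theta^{jt}\tr L_j(A)^t\qquad\text{and}\qquad Z_{2t}(\theta)\le Z_t(\theta)^2 .
\]
\end{lemma}

\begin{proof}
For any square matrix $B$ we have $\per(I+B)=\sum_W\per B[W,W]$. For $B=\theta P_t\otimes A$, a set $W$ of indices is a sequence $S_1,\dots,S_t$ of subsets of $[n]$. The only nonzero blocks of $B[W,W]$ are $\theta A[S_s,S_{s+1}]$, where $S_{t+1}=S_1$. So its permanent vanishes unless all $S_s$ have a common size $j$, and then it equals $\theta^{jt}\prod_s\per A[S_s,S_{s+1}]$. Summing over $W$ gives the identity.

For the inequality, write $P_t=U+V$, where $V$ has a single one in position $(t,1)$. Then
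\[
P_{2t}=\begin{pmatrix}U&V\\V&U\end{pmatrix}.
\]
Apply Fact 8 with $X=I+\theta\,U\otimes A$ and $Y=\theta\,V\otimes A$.
\end{proof}

\begin{theorem}\label{trace}
For every nonnegative $A$, every $t\ge1$ and every $\theta>0$,
\[
\Lambda(\theta)^t\ \le\ Z_t(\theta)\ \le\ 2^n\Lambda(\theta)^t .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{layer} and Fact 1,
\[
Z_t(\theta)\le\sum_j\binom nj(\theta^j\rho_j)^t\le2^n\Lambda(\theta)^t .
\]
For the lower bound, first let $A>0$. Fix $j$ and put $\tau=2^mt$. Lemma \ref{layer}, applied $m$ times, gives
\[
\theta^{j\tau}\tr L_j(A)^\tau\le Z_\tau(\theta)\le Z_t(\theta)^{2^m}.
\]
Take $2^m$th roots and let $m\to\infty$. Since $L_j(A)>0$, Fact 1 yields $(\theta^j\rho_j)^t\le Z_t(\theta)$. For fixed $t$ and $\theta$, both sides of this inequality are continuous in $A$. So it holds for every nonnegative $A$.
\end{proof}

Both bounds are attained, by $A=0$ and by $A=I$ with $\theta=1$. The summation over $j$ is essential. For example, if $A=P_n$ with $n$ prime and $0<k<n$, then $\rho_k=1$, while $\tr L_k(A)^t=0$ for $1\le t<n$.

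\section{Solution of Minc's Problem}

\begin{theorem}\label{main}
\
\begin{enumerate}
\item For every nonnegative $n\times n$ matrix $A$, every $1\le k\le n$ and every $t\ge1$,
\[
\rho_k(A)\ \le\ \inf_{\theta>0}\theta^{-k}Z_t(\theta)^{1/t}\ \le\ 2^{n/t}\rho_k(A).
\]
\item There is a randomized algorithm which, given a nonnegative rational matrix $A$, an integer $1\le k\le n$ and numbers $0<\varepsilon,\delta<1$, returns $\widehat\rho$ such that
\[
e^{-\varepsilon}\rho_k(A)\le\widehat\rho\le e^{\varepsilon}\rho_k(A)
\]
with probability at least $1-\delta$. Its running time is bounded by a polynomial, independent of $k$, in the bit size of $A$, in $1/\varepsilon$ and in $\log(1/\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Theorem \ref{trace},
\begin{equation}\label{sand}
g_k(\theta)\le\theta^{-k}Z_t(\theta)^{1/t}\le2^{n/t}g_k(\theta).
\end{equation}
Take the infimum over $\theta$ and use Corollary \ref{slope}.

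2. We may assume that $1/\varepsilon$ is an integer. By homogeneity we may also assume that the entries of $A$ are integers in $[0,H]$, where $H\ge1$. Put
\[
R=(nH)^n,\qquad t=\frac{2(n+1)}\varepsilon,\qquad \eta=\frac\varepsilon{2n},\qquad
\Theta=\Big\{\frac{(1+\eta)^s}R:\ 0\le s\le s_0\Big\},
\]
where $s_0$ is the least integer with $(1+\eta)^{s_0}\ge8R^2$. The algorithm has three steps.
\begin{itemize}
\item[(a)] For each $\theta\in\Theta$, compute an estimate $W_\theta$ of $Z_t(\theta)$ by Fact 7, with failure probability $\delta/|\Theta|$.
\item[(b)] Compute a rational number $w'$ within a factor $e^{\varepsilon/10}$ of $w=\min_{\theta\in\Theta}\theta^{-k}W_\theta^{1/t}$.
\item[(c)] Return $w'$ if $w'\ge1/2$, and return $0$ otherwise.
\end{itemize}

We have $|\Theta|=O(\varepsilon^{-1}n^2\log(2nH))$. The elements of $\Theta$ are rational numbers of polynomial bit size, and the matrices in step (a) have order $nt=O(n^2/\varepsilon)$. This gives the bound on the running time.

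With probability at least $1-\delta$, all estimates $W_\theta$ are correct within a factor $2$. Assume this. Then (\ref{sand}) gives
\[
2^{-1/t}\min_\Theta g_k\ \le\ w\ \le\ 2^{(n+1)/t}\min_\Theta g_k=2^{\varepsilon/2}\min_\Theta g_k .
\]

Suppose that $\rho_k>0$. By Corollary \ref{slope} and Fact 2, both $\rho_{k-1}$ and $\rho_k$ lie in $[1,R]$. Hence $\theta_k\in[1/R,R]$, and $\Theta$ contains a point of $[\theta_k,(1+\eta)\theta_k]$. By (\ref{lip}),
\[
\rho_k\le\min_\Theta g_k\le(1+\eta)^n\rho_k\le e^{\varepsilon/2}\rho_k .
\]
Since $1/t\le\varepsilon/4$, we get $e^{-0.2\varepsilon}\rho_k\le w\le e^{0.85\varepsilon}\rho_k$. So $w'$ is within a factor $e^\varepsilon$ of $\rho_k$. Also $w'\ge e^{-0.3}>1/2$, so the algorithm returns $w'$.

Suppose that $\rho_k=0$. The set $\Theta$ contains a point $\theta\ge8R$, and there $g_k(\theta)\le1/8$ by Corollary \ref{slope}. Hence $w'\le e^{0.1}\sqrt2/8<1/2$, and the algorithm returns $0$.
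\end{proof}

Randomness enters only through Fact 7. In view of Fact 3, this shows that the use of randomness can be removed exactly when it can be removed for the permanent.

\begin{corollary}
The Perron roots of permanental compounds of nonnegative rational matrices have a deterministic fully polynomial approximation scheme if and only if permanents of nonnegative rational matrices have one.
\end{corollary}

\section{Connections and Applications}

\subsection{Permanents of circulants}

Fix $c_1,\dots,c_d\ge0$, and consider the circulants
\[
M_N=I+c_1P_N+\dots+c_dP_N^d,\qquad N>d.
\]
Let $C$ be the $d\times d$ companion matrix with $C_{1j}=c_j$ for $1\le j\le d$, with $C_{j,j-1}=1$ for $2\le j\le d$, and with all other entries zero. The connection between $\per M_N$ and the compounds of $C$ is due to Minc \cite{MincC}. The transfer matrices involved have order exponential in the bandwidth $d$.

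\begin{corollary}
Let $\lambda=\max_k\rho_k(C)$. Then
\[
\lambda^N\le\per M_N\le2^d\lambda^N\qquad\text{for all }N>d .
\]
For rational $c_j$, the growth constant $\lambda$ can be approximated within a factor $e^\varepsilon$ in randomized time polynomial in $d$, in $1/\varepsilon$ and in the bit size of the $c_j$.
\end{corollary}

\begin{proof}
The permanent of $I+B$ is the total weight of the systems of vertex-disjoint cycles in the weighted digraph of $B$. In the digraph of $P_N\otimes C$, every cycle splits into paths
\[
(s,1)\to(s+1,j)\to(s+2,j-1)\to\dots\to(s+j,1)
\]
of weight $c_j$. Two such paths with a common interior vertex have the same last vertex. Replacing each path by the arc $s\to s+j$ is therefore a weight-preserving bijection onto the cycle systems of $\sum_jc_jP_N^j$. Hence $\per M_N=Z_N(1;C)$, and Theorems \ref{trace} and \ref{main} apply.
\end{proof}

\subsection{Capacity and a deterministic algorithm}

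For a nonnegative matrix $A$ and $1\le k\le n$, define
\[
\cpc_k(A)=\inf_{x>0}\ \max_{|S|=k}\ \prod_{i\in S}\frac{(Ax)_i}{x_i}.
\]
For $k=1$ this is the Collatz--Wielandt formula for the Perron root of $A$. For $k=n$ it is the matrix scaling bound on the permanent, which is accurate within a factor $e^n$ \cite{LSW}.

\begin{theorem}\label{cap}
For every nonnegative $A$,
\[
e^{-k}\cpc_k(A)\le\rho_k(A)\le\cpc_k(A).
\]
Moreover, for rational $A$ one can compute, in deterministic polynomial time, a number $\widehat\rho$ with $\rho_k(A)\le\widehat\rho\le4e^k\rho_k(A)$.
\end{theorem}

The base $e$ in the first inequality is optimal: the matrix $A=J_k\oplus0$ has $\cpc_k(A)=1$ and $\rho_k(A)=k!/k^k$.

Let $\Delta_k=\{r\in[0,1]^n:\sum_ir_i=k\}$, which is the convex hull of the indicator vectors of the $k$-subsets of $[n]$. Put $v_m=m!/m^m$, and for $r\in\Delta_k$ put
\[
\kappa(r)=\frac{v_n}{v_{n-k}}\prod_{i=1}^n(1-r_i)^{-(1-r_i)} .
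\]
Since $v_m/v_{m-1}=(1-1/m)^{m-1}\ge1/e$, we have $\kappa(r)\ge e^{-k}$.

The next lemma uses two known devices. One is multiplication by a power of $x_1+\dots+x_n$, as in Friedland and Gurvits \cite{FG}. The other is the tracking of capacity under stability preserving operators, as in \cite{AO,GL}.

\begin{lemma}\label{iter}
Let $A>0$, $r\in\Delta_k$ and $\gamma>0$. If $(Ax)^r\ge\gamma\,x^r$ for all $x>0$, then $\rho_k(A)\ge\kappa(r)\gamma$.
\end{lemma}

\begin{proof}
Let $q$ be stable and homogeneous of degree $k$, with nonnegative coefficients. Suppose that $q(x)\ge c\,x^r$ for all $x>0$. We claim that
\begin{equation}\label{step}
\MAP(q)(y)\ge\kappa(r)\,c\,y^r\qquad\text{for all }y>0 .
\end{equation}
Fix $y$ and consider the stable polynomial
\[
f(x)=q(y_1x_1,\dots,y_nx_n)\,(x_1+\dots+x_n)^{n-k}.
\]
Its coefficient of $x_1\cdots x_n$ is $(n-k)!\,\MAP(q)(y)$. The arithmetic--geometric mean inequality with weights $(1-r_i)/(n-k)$ gives
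\[
(x_1+\dots+x_n)^{n-k}\ge(n-k)^{n-k}\prod_{i:\,r_i<1}\Big(\frac{x_i}{1-r_i}\Big)^{1-r_i}.
\]
For $k=n$ both sides equal $1$. Therefore
\[
\frac{f(x)}{x_1\cdots x_n}\ge c\,y^r\,(n-k)^{n-k}\prod_i(1-r_i)^{-(1-r_i)},
\]
and Fact 6 proves (\ref{step}).

Now let $p_t=T_A^te_k$. These polynomials are stable by Fact 5. The monomial $x^r$ is a weighted geometric mean of the monomials $x^S$ with $|S|=k$, so $p_0(x)\ge x^r$. If $p_t(x)\ge c\,x^r$ for all $x>0$, then $p_t(Ax)\ge c\gamma\,x^r$, and (\ref{step}) gives $p_{t+1}(x)\ge\kappa(r)\gamma c\,x^r$. By induction and Fact 4,
\[
\one^TL_k(A)^t\one=p_t(\one)\ge(\kappa(r)\gamma)^t .
\]
The lemma follows from Fact 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cap}]
For $x>0$ we have $\sum_T\per A[S,T]\,x^T\le\prod_{i\in S}(Ax)_i$. Testing $L_k(A)$ on the positive vector $(x^S)_{|S|=k}$ gives $\rho_k\le\cpc_k$.

For the lower bound, first let $A>0$, with entries in $[a,b]$. Put
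\[
\varphi_i(u)=\log\sum_ja_{ij}e^{u_j}-u_i,\qquad \Phi(u)=\max_{|S|=k}\sum_{i\in S}\varphi_i(u).
\]
These functions are convex and invariant under $u\mapsto u+s\one$, and $\log\cpc_k(A)=\inf\Phi$. Choosing a set $S$ that contains the index of a smallest coordinate of $u$, we see that
\[
\Phi(u)\ge k\log a+\max_iu_i-\min_iu_i,\qquad\text{while}\qquad\Phi(0)\le k\log(nb).
\]
Hence $\Phi$ has a minimizer $u^*$ in the box
\begin{equation}\label{box}
[0,\,k\log(nb/a)]^n .
\end{equation}
The optimality condition $0\in\partial\Phi(u^*)$ provides a convex combination $r\in\Delta_k$ of indicator vectors of maximizing sets such that
\[
\sum_ir_i\nabla\varphi_i(u^*)=0,\qquad\sum_ir_i\varphi_i(u^*)=\Phi(u^*).
\]
By convexity, $\sum_ir_i\varphi_i(u)\ge\Phi(u^*)$ for all $u$. In other words, $(Ax)^r\ge\cpc_k(A)\,x^r$ for all $x>0$. Lemma \ref{iter} gives $\rho_k(A)\ge e^{-k}\cpc_k(A)$.

For a general nonnegative $A$ we now have
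\[
\rho_k(A+\sigma E)\ge e^{-k}\cpc_k(A+\sigma E)\ge e^{-k}\cpc_k(A)\qquad(\sigma>0),
\]
and we let $\sigma\to0$.

It remains to describe the algorithm. As before, let the entries of $A$ be integers in $[0,H]$ with $H\ge1$, and let $R=(nH)^n$. Put
\[
t=n+1,\quad N=nt,\quad\theta^*=20\cdot3^nR,\quad Q=1+\theta^*(H+1),\quad\sigma=\frac1{N\,N!\,Q^N},
\]
and let $B=A+\sigma E$. This is a positive matrix of polynomial bit size. For $\theta\le\theta^*$, the matrices defining $Z_t(\theta;A)$ and $Z_t(\theta;B)$ have entries at most $Q$, and corresponding entries differ by at most $\sigma Q$. Hence
\[
Z_t(\theta;B)\le Z_t(\theta;A)+1\le2Z_t(\theta;A).
\]
Applying Theorem \ref{trace} to $B$ and to $A$, we get $\rho_k(B)\le2g_k(\theta)$ for all $\theta\le\theta^*$, where $g_k$ refers to $A$. By Corollary \ref{slope} and Fact 2, one of the following holds:
\[
1\le\rho_k(A)\le\rho_k(B)\le2\rho_k(A),\qquad\text{or}\qquad\rho_k(A)=0\ \text{ and }\ \rho_k(B)\le3^{-n}/10 .
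\]

The function $\Phi$ associated with $B$ is $2k$-Lipschitz in the maximum norm. It can be evaluated by sorting the numbers $\varphi_i(u)$, and the box (\ref{box}) has polynomial size. So the ellipsoid method \cite{GLS} computes, in polynomial time, a number $z$ with $\cpc_k(B)\le z\le2\cpc_k(B)$. Then $\rho_k(B)\le z\le2e^k\rho_k(B)$. In the first case $1\le\rho_k(A)\le z\le4e^k\rho_k(A)$, and in the second case $z<1$. We return $z$ if $z\ge1$, and $0$ otherwise.
\end{proof}

\section{A van der Waerden Inequality and Further Questions}

Falikman \cite{Fal} and Egorychev \cite{Ego} proved that $\per A\ge n!/n^n$ for every doubly stochastic matrix $A$. This is the case $k=n$ of the following theorem.

\begin{theorem}\label{vdw}
For every doubly stochastic $n\times n$ matrix $A$ and every $1\le k\le n$,
\[
\rho_k(A)\ \ge\ \rho_k(J_n)=\frac{n!}{(n-k)!\,n^k}.
\]
\end{theorem}

\begin{proof}
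All entries of $L_k(J_n)$ equal $k!/n^k$, which gives the value of $\rho_k(J_n)$. By continuity we may assume $A>0$. The arithmetic--geometric mean inequality gives
\[
\prod_i(Ax)_i\ge\prod_{i,j}x_j^{a_{ij}}=\prod_jx_j .
\]
So Lemma \ref{iter} applies with $r=(k/n)\one$ and $\gamma=1$. Finally,
\[
\kappa(r)=\frac{n!}{n^n}\cdot\frac{(n-k)^{n-k}}{(n-k)!}\cdot\Big(\frac n{n-k}\Big)^{n-k}=\frac{n!}{(n-k)!\,n^k}.\qedhere
\]
\end{proof}

For symmetric $A$, Theorem \ref{vdw} also follows from Friedland's theorem \cite{Fri} that $J_n$ minimizes the sum of the entries of $L_k(A)$, by taking a Rayleigh quotient. That argument is not available for nonsymmetric $A$. We have not determined the cases of equality.

\begin{question}
For $2\le k<n$, is $J_n$ the only doubly stochastic matrix that attains equality in Theorem \ref{vdw}?
\end{question}

Vontobel \cite{Von} conjectured that the permanent of an $m$-fold lift of a nonnegative matrix is at most the $m$th power of its permanent. For our layered matrices this would give $Z_{mt}(\theta)\le Z_t(\theta)^m$. Lemma \ref{layer} proves this when $m$ is a power of $2$, and Theorem \ref{trace} gives $Z_{mt}(\theta)\le2^nZ_t(\theta)^m$ for every $m$.

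\begin{question}
Can the factor $2^n$ in the last inequality be removed for every $m$?
\end{question}

\end{document}
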